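\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Rates of Convergence to Stable L\'evy Processes for Intermittent Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the speed of convergence in the stable weak invariance principle for Pomeau-Manneville intermittency maps. For stable index $\alpha\in(1,2)$ and an $\eta$-H\"older observable, the Prokhorov distance to the limit, based on the Skorohod $\cM_1$ metric, is $O(n^{-\kappa})$ with $\kappa=\min\{\frac{\alpha-1}{\alpha+1},\frac{2-\alpha}{\alpha},\eta\}$. A logarithm appears in one borderline case. The bound is attained for every $\alpha$ and $\eta$, logarithm included. It follows from a general result that lifts rates from an induced system, together with a new coupling for perturbations of a stable process.
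\end{abstract}

\textbf{Keywords:} Intermittent maps, functional limit theorems, rates of convergence, L\'evy processes, induced dynamical systems

\textbf{MSC codes:} 37A50; 37D25, 60F17, 60G52

\section{Introduction}

When a chaotic system has return times of infinite variance, its ergodic sums are typically governed by a stable law. For intermittent maps this was proved by Gou\"ezel~\cite{G}. The corresponding weak invariance principle (WIP) fails in the Skorohod $\mathcal J_1$ topology~\cite{TK}. Melbourne \& Zweim\"uller~\cite{MZ} showed that it holds in the $\cM_1$ topology, by lifting it from an induced system.

Their theorem has since been extended in several directions. These include general return times, the $\cM_2$ topology and billiards with cusps~\cite{MV,JPZ}, vector-valued observables and fast-slow systems~\cite{CFKM}, and limits that record the shape of the excursions~\cite{FFMT}. A converse to the monotonicity condition of~\cite{MZ} is given in~\cite{MV}. These are all qualitative statements.

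For convergence to Brownian motion there is a sizeable literature on rates in the dynamical WIP, see~\cite{AM,FW} and the references in~\cite{FW}. We know of no rate in the stable WIP for a dynamical system. For independent summands, Coutin, Decreusefond \& Huang~\cite{CDH} obtain functional rates in fractional Sobolev spaces, with an exponent smaller than the one known for the marginals. Gonz\'alez C\'azares, Kramer-Bang \& Mijatovi\'c~\cite{GKM} obtain Wasserstein rates, often optimal, for L\'evy processes in the small-time regime.

In this paper we prove a quantitative inducing theorem and show that its rate is optimal. We state the outcome here for the maps of~\cite{LSV}, namely $f:[0,1]\to[0,1]$,
\begin{equation}\label{eq-LSV}
f(x)=\begin{cases}x(1+2^\gamma x^\gamma),&x\in[0,\frac12],\\ 2x-1,&x\in(\frac12,1],\end{cases}
\end{equation}
with $\gamma\in(\frac12,1)$ and $\alpha=1/\gamma$. Let $d\mu=h\,dx$ be the absolutely continuous invariant probability measure. For an observable $\phi$, write $\phi_n=\sum_{j<n}\phi\circ f^j$ and $W_n(t)=n^{-1/\alpha}\phi_{\lfloor nt\rfloor}$, regarded as a process on $([0,1],\mu)$. The limit $W$ in~\cite{MZ} is $\phi(0)$ times the centred stable process with L\'evy measure $\frac14h(\frac12)\alpha^{1+\alpha}x^{-1-\alpha}\,dx$, $x>0$. Let $\pi$ be the Prokhorov distance associated with the $\cM_1$ metric on $\mathcal D[0,1]$. Given $\eta\in(0,1]$, set
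\begin{equation}\label{eq-eps}
\kappa=\min\Bigl\{\frac{\alpha-1}{\alpha+1},\,\frac{2-\alpha}{\alpha},\,\eta\Bigr\},\qquad
\eps_n=\begin{cases}n^{-\kappa}\log n&\text{if }\kappa=\eta=\frac{2-\alpha}\alpha,\\ n^{-\kappa}&\text{otherwise.}\end{cases}
\end{equation}
We write $a\ll b$ for $a=O(b)$, and $a\approx b$ for $a\ll b\ll a$. Throughout, $n$ is large.

\begin{theorem}\label{thm-LSV}
Let $f$ be the map~\eqref{eq-LSV}, and let $\phi$ be a mean zero $\eta$-H\"older observable with $\phi(0)\ne0$. Then
\[
\pi(W_n,W)\ll\eps_n.
\]
This is sharp for all $\gamma\in(\frac12,1)$ and $\eta\in(0,1]$. More precisely:
\begin{itemize}
\item[(a)] $\pi(W_n,W)\gg n^{-(\alpha-1)/(\alpha+1)}$ for every such $\phi$.
\item[(b)] If $\kappa=\eta$ and $\phi(x)=1+x^\eta$ on $[0,\frac12]$, then $\pi(W_n,W)\approx\eps_n$.
\item[(c)] Suppose that $\kappa=\frac{2-\alpha}\alpha<\eta$. Let $\psi$ be Lipschitz and mean zero, with $\psi=0$ on $[0,\frac12]$ and $\psi(1)\ne0$. Then $\pi(W_n,W)\approx\eps_n$ for the observable $\phi+s\psi$, for all but at most two $s\in\R$.
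\end{itemize}
\end{theorem}

\begin{remark}
For Lipschitz observables, the behaviour changes at the golden ratio $\alpha_*=\frac{1+\sqrt5}2$. If $\alpha\le\alpha_*$, the distance has exact order $n^{-(\alpha-1)/(\alpha+1)}$ for every $\phi$. The obstruction is the time that $W_n$ needs to imitate a large jump. If $\alpha>\alpha_*$, the order is $n^{-(2-\alpha)/\alpha}$ for typical $\phi$. This is the exponent familiar from the marginals of independent sums, see~\cite{LXY}. In that range, passing from time $1$ to the whole path costs only a constant.
\end{remark}

Rescaling $n$ gives the same bound on $[0,T]$ for each integer $T$, so Theorem~\ref{thm-LSV} contains~\cite[Theorem~1.1]{MZ}.

Two natural arguments lose a power of $n$. First, coupling the induced sums to a stable process step by step leaves a Gaussian error $n^{1/2-\gamma}$, whereas we need its square $n^{1-2\gamma}$. Theorem~\ref{thm-pert} recovers the square by passing the surplus variance to larger and larger jumps. Second, the number of returns before time $n$ is random. A single time change, as in~\cite{MZ}, therefore leaves too large an error at $t=1$. We instead correct the clock in stages of geometrically decreasing length.

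The paper is arranged as follows. Section~\ref{sec-main} contains the abstract results, Theorems~\ref{thm-main} and~\ref{thm-pert}, and Section~\ref{sec-proof} contains their proofs. In Section~\ref{sec-ex} we treat the maps~\eqref{eq-LSV} and prove Theorem~\ref{thm-LSV}.

\section{Inducing a rate of convergence}\label{sec-main}

\subsection{Preliminaries}

\textbf{Distances.} The completed graph of $g\in\mathcal D[0,1]$ is its graph with the jumps filled in by vertical segments. The metric $d_{\cM_1}(g,g')$ is the infimum of the uniform distance between continuous, order preserving parametrizations of the two completed graphs, the plane carrying the maximum norm~\cite{W}. Thus
\[
|g(1)-g'(1)|\le d_{\cM_1}(g,g')\le\sup|g-g'|.
\]
The \emph{fall} of $g$ on an interval is the supremum of $g(s)-g(t)$ over $s\le t$ in that interval.

Write $\cA^u$ for the closed $u$-neighbourhood of a set $\cA$. The Prokhorov distance $\pi(U,U')$ is the infimum of those $u$ for which $\PP(U\in\cA)\le\PP(U'\in\cA^u)+u$ for all closed $\cA$. It is at most $u$ if there is a coupling with $\PP(d_{\cM_1}(U,U')>u)\le u$.

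\medskip\noindent
\textbf{L\'evy processes.} Fix $\alpha\in(1,2)$ and $c>0$, and put $\gamma=1/\alpha$ and $\nu(x)=cx^{-1-\alpha}$. A \emph{L\'evy process with density $g$} is a centred L\'evy process with no Gaussian part and with L\'evy measure $g(x)\,dx$ on $(0,\infty)$.

\medskip\noindent
\textbf{Results from probability.} We use the following facts.
\begin{itemize}
\item[(P1)] (Strassen~\cite{St}.) If random vectors in $\R^N$ satisfy $\PP(U\in\cA)\le\PP(U'\in\cA^u)+u'$ for all closed $\cA$, then they can be coupled so that $\PP(\|U-U'\|>u)\le u'$.
\item[(P2)] (Sakhanenko~\cite{Sa}.) Let $p>2$. Independent centred variables $\xi_i$ can be coupled with independent centred Gaussians $\xi_i'$ of the same variances so that $\E\max_k|\sum_{i\le k}(\xi_i-\xi_i')|^p\le C_p\sum\E|\xi_i|^p$.
\item[(P3)] (Burkholder~\cite[Theorem~21.1]{Bu}.) Let $p\ge2$. For martingale differences $\xi_i$ whose conditional variances have sum $\Sigma$, we have $\E\max_k|\sum_{i\le k}\xi_i|^p\le C_p(\E\Sigma^{p/2}+\sum\E|\xi_i|^p)$.
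\item[(P4)] For i.i.d.\ centred variables with $\PP(|\xi_i|>u)\ll u^{-\alpha}$, we have $\PP(\max_{l\le k}|\sum_{i\le l}\xi_i|>u)\ll ku^{-\alpha}$. This follows by truncating at $u$. The same holds for a L\'evy process with density $\nu$ on a time interval of length $k$.
\end{itemize}
Couplings with a common marginal are glued together without comment.

\subsection{Statement of the main results}

Let $f$ preserve a probability measure $\mu$ on $X$. Let $Y\subset X$ carry a separable metric $d\le1$ and a probability measure $m$. A \emph{regenerative inducing scheme} consists of a random element $w$, called a word, an integer $r(w)\ge1$ with finite mean $\bar r$, and maps $v_w:Y\to Y$, all measurable. We require that $v_w$ has Lipschitz constant at most $\frac12$, that $f^{r(w)}\circ v_w=\mathrm{id}$, and that
\begin{equation}\label{eq-scheme}
m=\E\,(v_w)_*m,\qquad \mu=\frac1{\bar r}\,\E\sum_{\ell=0}^{r(w)-1}(f^\ell\circ v_w)_*m.
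\end{equation}
Full branch Gibbs-Markov induced maps give rise to such schemes, by work of Zweim\"uller~\cite{Z} and Korepanov~\cite{K}.

For a bounded mean zero observable $\phi$, define
\[
\Phi(w,y)=\phi_{r(w)}(v_wy),\qquad
\Phi^*(w,y)=\max_{0\le\ell'\le\ell\le r(w)}(\phi_{\ell'}-\phi_\ell)(v_wy).
\]
Here $\Phi^*$ is a one-sided version of the function that measures failure of monotonicity in~\cite{MZ}.

Fix $\eta\in(0,\frac14]$ and put $\beta=1-(1+\alpha)\eta\in(\frac14,1)$. Our hypotheses involve a main term $M(w)\ge1$ and a remainder $Q(w)\ge0$. Set $R=M^\beta+Q$.
\begin{itemize}
\item[(H1)] For large $x$, the law of $M$ has density $\bar r\nu(x)(1+O(x^{-\alpha\eta}))$. Also $\PP(r>t)\ll t^{-\alpha}$.
\item[(H2)] For $s,t\ge1$, $\PP(Q>t)\ll t^{-2\alpha}$ and $\PP(M>s,Q>t)\ll(st)^{-\alpha}$. All moments of $Q/M$ are finite.
\item[(H3)] Uniformly in $w,y,y'$,
\[
|\Phi(w,y)-M(w)|+\Phi^*(w,y)\ll R(w),\quad |\Phi(w,y)-\Phi(w,y')|\ll R(w)d(y,y')^\eta.
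\]
\end{itemize}

\begin{theorem}[\textbf{Inducing a rate}]\label{thm-main}
Assume (H1)--(H3). Let $W_n(t)=n^{-\gamma}\phi_{\lfloor nt\rfloor}$ on $(X,\mu)$, and let $W$ be a L\'evy process with density $\nu$. Then $\pi(W_n,W)\ll\eps_n$, where $\eps_n$ is given by~\eqref{eq-eps}.
\end{theorem}

The key step concerns L\'evy processes alone. It says that a perturbation of the L\'evy measure costs its variance, rather than its standard deviation.

\begin{theorem}[\textbf{Perturbing a stable process}]\label{thm-pert}
Let $\theta:(0,\infty)\to[-\frac14,\frac14]$ be measurable and vanish on $(1,\infty)$. Suppose that $|\theta|\le\theta^*$ on $(0,1]$ with $\theta^*$ nonincreasing, and put $V=\int_0^1x^{1-\alpha}\theta^*(x)\,dx$. Let $K\ge1$ and $0<t_1<\dots<t_N\le1$. Then L\'evy processes $X^0,X^1$ with densities $\nu$ and $(1+\theta)\nu$ can be coupled so that
\[
\PP\Bigl(\max_k|X^0(t_k)-X^1(t_k)|>CKV\Bigr)\le CK^{-3}V.
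\]
The constant $C$ depends only on $\alpha$ and $c$.
\end{theorem}

\begin{remark}
The dyadic organisation of the proof goes back to Koml\'os, Major \& Tusn\'ady~\cite{KMT}, and Chatterjee~\cite{Ch} combined it with Stein's method. Integration by parts in the sizes of jumps is a device of Bismut~\cite{Bi}. The use made below of the largest jump in each dyadic interval appears to be new.
\end{remark}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-pert}}\label{sec-proof}

\subsection{Perturbations of a stable process}

\begin{proof}[Proof of Theorem~\ref{thm-pert}]
For $s\in[0,1]$, let $X^s\in\R^N$ be the vector of values at $t_1,\dots,t_N$ of a L\'evy process with density $(1+s\theta)\nu$. Give $\R^N$ the maximum norm. Let $F:\R^N\to[0,1]$ be smooth with bounded derivatives. Put
\[
e_t=(1_{t\le t_k})_k,\qquad \nabla_tF=\sum_{t_k\ge t}\partial_kF,\qquad |\nabla F|_B=\sum_{t_k\in B}|\partial_kF|,
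\]
and $|\nabla F|=|\nabla F|_{(0,1]}$. Note that $|\nabla_tF-\nabla_{t'}F|\le|\nabla F|_B$ when $t,t'$ lie in an interval $B$. In Steps 1--3 we prove that
\begin{equation}\label{eq-flow}
\Bigl|\frac d{ds}\E F(X^s)\Bigr|\le C_1KV\,\E|\nabla F(X^s)|+C_1K^{-3}V.
\end{equation}

\smallskip\noindent\emph{Step 1: separating the scales.}
Let $H(x)=\int_x^\infty(y-x)\theta(y)\nu(y)\,dy$. The L\'evy-Khintchine formula and Taylor's formula give
\begin{align*}
\frac d{ds}\E F(X^s)&=\int_0^1\!\!\int_0^1\E\bigl[F(X^s+xe_t)-F(X^s)-x\nabla_tF(X^s)\bigr]\theta(x)\nu(x)\,dx\,dt\\
&=\int_0^1\!\!\int_0^1H(x)\,\E\nabla_t^2F(X^s+xe_t)\,dx\,dt.
\end{align*}
The function $H$ vanishes on $[1,\infty)$, and $|H^{(k)}(x)|\ll\theta^*(x)x^{1-\alpha-k}$ for $k=0,1,2$.

Put $b_j=2^{-j\gamma}$. A smooth partition of unity gives $H=\sum_{j\ge0}H_j$, with $H_j$ compactly supported in $I_j=(b_{j+1},b_{j-1})$ and
\begin{equation}\label{eq-Hj}
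|H_j^{(k)}|\ll V_jb_j^{-1-k}\quad(k=0,1,2),\qquad V_j=\theta^*(b_{j+1})b_j^{2-\alpha}.
\end{equation}
Since $\theta^*$ is nonincreasing, $\sum_jV_j\ll V$. So it suffices to bound the contribution of each $H_j$ by the right-hand side of~\eqref{eq-flow} with $V_j$ in place of $V$. Fix $j$ and $s$.

\smallskip\noindent\emph{Step 2: a telescoping sum.}
Write the process as a sum of two independent L\'evy processes, with densities $\nu_s=(\frac12+s\theta)\nu\approx\nu$ and $\frac12\nu$. Call the jumps of the first one with size in $I_j$ \emph{particles}. By the Mecke formula~\cite[Theorem~4.1]{LP}, the contribution of $H_j$ equals
\begin{equation}\label{eq-Mecke}
\E\sum_{\text{particles }(t,x)}\frac{H_j(x)}{\nu_s(x)}\nabla_t^2F(X^s).
\end{equation}

Choose an integer $q\ge9$ with $q(\alpha-1)>12$. Let $\rho$ be the probability density on $[1,2]$ proportional to $((\xi-1)(2-\xi))^{q+2}$. For a suitable $c'$, the jumps of the second process can be realised as $(t,a\xi)$, where the points $(t,a,\xi)$ are Poisson with intensity $c'a^{-1-\alpha}\rho(\xi)\,dt\,da\,d\xi$.

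Let $\mathcal G$ be generated by the times of the particles, the other jumps of the first process, and all the pairs $(t,a)$. Given $\mathcal G$, the sizes of the particles and the variables $\xi$ are independent. Their densities are $\nu_s/\int_{I_j}\nu_s$ on $I_j$ and $\rho$ respectively.

Let $B=(i2^{-l},(i+1)2^{-l}]$ be a dyadic interval of level $l\le j$. Its \emph{leader} is the point $(t,a,\xi)$ with $t\in B$ for which $a$ is largest. Call this largest value $a_B$, so that $\PP(a_B<u)=\exp(-c'\gamma2^{-l}u^{-\alpha})$. Let $N_B$ be the number of particles in $B$, a Poisson variable with mean $\approx2^{j-l}$. Put
\[
A_B=\max\{1,\,b_l/a_{B'},\,b_l/a_{B''}\},
\]
where $B',B''$ are the halves of $B$. Then $A_B$ and $2^{l-j}N_B$ are $\mathcal G$-measurable, and each of their moments is bounded uniformly in $j$ and $B$. Define $K_l\ge1$ by $K_l^3=Kb_l^{(1-\alpha)/2}$. Call $B$ \emph{good} if both $A_B$ and $2^{l-j}N_B$ are at most $K_l$.

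Consider a particle $(t,x)$. For $l\le j$, let $u_l$ be the time of the leader of the interval of level $l$ that contains $t$. Put $u_{j+1}=t$. Then
\begin{equation}\label{eq-tel}
\nabla_t^2=\nabla_{u_0}^2+\sum_{l=0}^j(\nabla_{u_{l+1}}^2-\nabla_{u_l}^2).
\end{equation}

\smallskip\noindent\emph{Step 3: integration by parts.}
Insert the $l$th summand of~\eqref{eq-tel} into~\eqref{eq-Mecke}. Fix one particle, and let $B$ be its interval of level $l$. We may assume that $u_{l+1}\ne u_l$. Let $y,y'$ be the sizes of the jumps at $u_{l+1},u_l$, so $y=x$ if $l=j$. Condition on $\mathcal G$ and on all sizes other than $x,y,y'$. Let $p$ be the conditional joint density of the two or three remaining variables. The conditional expectation of our term is
\[
\int G\,(\partial_y^2-\partial_{y'}^2)F,\qquad G=\frac{H_j(x)}{\nu_s(x)}\,p.
\]
The weight $G$ is a product. One factor is $g(x)=H_j(x)/\int_{I_j}\nu_s$. By~\eqref{eq-Hj}, for $k\le2$ the derivative $|g^{(k)}|$ is at most a constant times $V_j2^{-j}b_j^{-k}$ times the density of $x$. The other factors are the densities $a^{-1}\rho(\cdot/a)$ of one or two leaders, and for these $a\ge b_l/A_B$.

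Cut $\rho$ off smoothly at distance of order $1/K_l$ from the endpoints. This gives $\rho=\rho_1+\rho_2$ with
\[
0\le\rho_1\le\rho,\qquad|\rho_1'|\ll K_l\rho,\qquad\|\rho_2^{(k)}\|_{L^1}\ll K_l^{-q}\quad(k\le2).
\]
If $B$ is good, obtain $G_1$ from $G$ by replacing each $\rho$ with $\rho_1$. Otherwise put $G_1=0$. Let $G_2=G-G_1$. We integrate by parts once for $G_1$ and twice for $G_2$:
\[
\int G\,(\partial_y^2-\partial_{y'}^2)F=-\int(\partial_y+\partial_{y'})G_1\cdot(\partial_y-\partial_{y'})F+\int F\,(\partial_y^2-\partial_{y'}^2)G_2.
\]
Both jumps occur in $B$, so $|(\partial_y-\partial_{y'})F|\le|\nabla F|_B$. Moreover,
\begin{align*}
|(\partial_y+\partial_{y'})G_1|&\ll V_j2^{-j}K_l^2b_l^{-1}\,p\;1_{B\text{ good}},\\
\|(\partial_y^2-\partial_{y'}^2)G_2\|_{L^1}&\ll V_j2^{-j}A_B^2b_l^{-2}\,(K_l^{-q}+1_{B\text{ not good}}).
\end{align*}
A good interval contains at most $K_l2^{j-l}$ particles. The moment bounds give
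\[
\E\bigl[N_BA_B^2(K_l^{-q}+1_{B\text{ not good}})\bigr]\ll2^{j-l}K_l^{-q}.
\]
Now sum over the particles and over the $2^l$ intervals of level $l$. Since $2^{-l}=b_l^\alpha$, the $l$th summand contributes at most a constant times
\[
V_jK_l^3b_l^{\alpha-1}\,\E|\nabla F(X^s)|+V_jb_l^{-2}K_l^{-q}.
\]
The term $\nabla_{u_0}^2$ satisfies the bound for $l=0$. The argument is the same with $\partial_{y'}$ omitted, using $|\nabla_{u_0}F|\le|\nabla F|$. By the choice of $K_l$ and $q$, we have $\sum_lK_l^3b_l^{\alpha-1}\ll K$ and $\sum_lb_l^{-2}K_l^{-q}\ll K^{-3}$. This proves~\eqref{eq-flow}.

\smallskip\noindent\emph{Step 4: the coupling.}
Let $\cA$ be closed, let $u=C_1KV$ and let $\tau>0$. Choose $g_0$ smooth and nonincreasing, equal to $1$ on $(-\infty,\tau]$ and to $0$ on $[2\tau,\infty)$. Let $F_s$ be the convolution of $g_0(\operatorname{dist}(\cdot,\cA)-su)$ with a smooth probability density supported in the ball of radius $\tau$.

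The distance function is $1$-Lipschitz, so $u|\nabla F_s|\le\partial_sF_s$. Hence~\eqref{eq-flow} gives $\frac d{ds}\E F_s(X^s)\ge-C_1K^{-3}V$. Also $F_0\ge1_\cA$ and $F_1\le1_{\cA^{u+3\tau}}$. Integrating in $s$ and letting $\tau\to0$, we obtain
\[
\PP(X^0\in\cA)\le\PP(X^1\in\cA^u)+C_1K^{-3}V.
\]
The result follows from (P1).
\end{proof}

\subsection{Decomposing the processes}\label{sec-dec}

From now on we assume (H1)--(H3). Write $\eps=\eps_n$ and $T=\eps n^\gamma$, and define
\[
\varpi(u)=u^{-2\alpha}+u^{-\alpha/\beta},\qquad
\Delta(x)=1+\int_1^xs^{1-\alpha-\alpha\eta}\,ds,\qquad
\omega(k)=k^{1-2\gamma}\Delta(k^\gamma).
\]
Then $\PP(R>u)\ll\varpi(u)$. Also $\omega(k)\approx k^{-\min\{\eta,2\gamma-1\}}$, with an extra factor $\log2k$ when $\eta=2\gamma-1$. As $2\gamma-1=\frac{2-\alpha}\alpha$ and $\eta\le\frac14$, it follows that
\begin{equation}\label{eq-omega}
k^{-\eta}\ll\omega(k)\ll(n/k)^{1/4}\eps\qquad(1\le k\le n).
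\end{equation}

\begin{lemma}\label{lem-exp}
We have $\kappa\le\sqrt5-2<\frac14$, $T\ge n^{3/8}$, $nT^{2\beta-\alpha-2}\le n^{-\kappa/4}$, and
\[
T^{1-\alpha}+n(\eps n)^{-\alpha}+n^{\gamma-1}+n\varpi(T)\ll\eps.
\]
\end{lemma}

\begin{proof}
If $\alpha\le\alpha_*$, use $\kappa\le\frac{\alpha-1}{\alpha+1}$ and $\alpha^2\le\alpha+1$. If $\alpha\ge\alpha_*$, use $\kappa\le\frac{2-\alpha}\alpha$ and $\alpha^2\ge\alpha+1$. In both cases
\[
\kappa\le\sqrt5-2,\qquad\gamma-\kappa\ge\tfrac{3-\sqrt5}2>\tfrac38,\qquad\kappa\le\tfrac{\alpha-1}{\alpha^2},\qquad\kappa\le\tfrac1{2\alpha+1}.
\]
Since $\eps\ge n^{-\kappa}$, the last two inequalities give $T^{1-\alpha}\le\eps$ and $nT^{-2\alpha}\le\eps$. The inequality $\kappa\le\frac{\alpha-1}{\alpha+1}$ gives $n(\eps n)^{-\alpha}\le\eps$ and $n^{\gamma-1}\le\eps$. Next, $\kappa\le\eta$ implies $(1+\kappa)\beta\le1-\alpha\kappa$, and so $nT^{-\alpha/\beta}\le\eps$. Finally,
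\[
1-(\gamma-\kappa)(\alpha+2-2\beta)=\alpha\kappa-2(1+\alpha)\eta(\gamma-\kappa)\le\kappa(\alpha-3)/4\le-\kappa/4.\qedhere
\]
\end{proof}

\noindent\textbf{Backward orbits.} It is convenient to reverse time. Let $(w_0,\tau_0)$ have law $\bar r^{-1}\PP(dw)\times\text{counting}$ on $\{(w,\ell):0\le\ell<r(w)\}$. Let $y_{-1}$ have law $m$, and let $w_1,w_2,\dots$ be copies of $w$. Take all of these independent. For integers $i,t\ge0$, put
\[
y_i=v_{w_i}y_{i-1},\qquad\tau_i=\tau_0+r(w_1)+\dots+r(w_i),
\]
\[
i(t)=\min\{i\ge0:\tau_i\ge t\},\qquad z_t=f^{\tau_{i(t)}-t}y_{i(t)}.
\]
Then $fz_{t+1}=z_t$. By the first identity in~\eqref{eq-scheme}, the Markov chain $(w_{i(t)},y_{i(t)-1},\tau_{i(t)}-t)$ is stationary. By the second, $z_n$ has law $\mu$. Also, $\tau_{i(n)}-n$ has the law of $\tau_0$, and (H1) gives
\begin{equation}\label{eq-delay}
\PP(\tau_0>u)\ll u^{1-\alpha}.
\end{equation}
Let $Z(t)=\sum_{s=1}^t\phi(z_s)$, interpolated linearly between integers. Then
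\begin{equation}\label{eq-Z}
\phi_j(z_n)=Z(n)-Z(n-j),\qquad Z(\tau_i)-Z(\tau_{i-1})=\Phi(w_i,y_{i-1}).
\end{equation}
The fall of $Z$ on $[\tau_{i-1},\tau_i]$ is $\Phi^*(w_i,y_{i-1})$.

\medskip\noindent\textbf{Martingale part.} We use Gordin's method~\cite{Go}. Let $Pg(y)=\E g(v_wy)$ and $\bar\Phi(y)=\E\Phi(w,y)$. The function $\bar\Phi$ is $\eta$-H\"older by (H3), and $\int\bar\Phi\,dm=0$ by~\eqref{eq-scheme}. The operator $P$ preserves integrals against $m$ and contracts H\"older constants by $2^{-\eta}$. Hence $\chi=\sum_{j\ge0}P^j\bar\Phi$ is bounded and $\eta$-H\"older. Define
\[
D(w,y)=\Phi(w,y)+\chi(v_wy)-\chi(y).
\]
Then $\E D(w,y)=0$ for all $y$, and
\begin{equation}\label{eq-D}
|D(w,y)-M(w)|\ll R(w),\qquad|D(w,y)-D(w,y')|\ll R(w)d(y,y')^\eta.
\end{equation}
The partial sums of $D(w_i,y_{i-1})$ and of $\Phi(w_i,y_{i-1})$ differ by $O(1)$. We also record that
\begin{equation}\label{eq-RM}
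R(M+R)\ll M^{1+\beta}+MQ+Q^2,\qquad\E(MQ+Q^2)<\infty,
\end{equation}
the second statement by (H1) and (H2).

\subsection{Approximation of the induced process}

Write $S_i(y)=\sum_{l=1}^i\Phi(w_l,y_{l-1})$ for the induced sums when $y_0=y$.

\begin{proposition}\label{prop-ind}
Let $\delta>0$ be sufficiently small. Let $1\le k\le n$ and $\lambda=(k/n)^\delta$. Then $w_1,\dots,w_k$ can be coupled with a L\'evy process $L$ with density $\bar r\nu$ so that
\[
\PP\Bigl(\sup_{y\in Y}\max_{i\le k}|S_i(y)-L(i)|>C\lambda T\Bigr)\le C\lambda\eps.
\]
The constant $C$ does not depend on $k$ or $n$.
\end{proposition}

\begin{proof}
Put $t=\lambda T$, $A=Tn^{-2\delta}$ and $b=\lceil A^\alpha\rceil$. Thus $A/t\le n^{-\delta}$. Both exponents in $\varpi$ are at most $8$, so Lemma~\ref{lem-exp} gives
\begin{equation}\label{eq-kw}
k\varpi(t)\le(k/n)\lambda^{-8}\,n\varpi(T)\ll\lambda\eps.
\end{equation}
Fix $y_*\in Y$. By (H3) and contraction, $|S_i(y)-S_i(y_*)|\ll\max_{l\le k}R(w_l)$. This maximum exceeds $t$ with probability $O(\lambda\eps)$. So we may take $y_0=y_*$ and work with $D$ in place of $\Phi$.

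\smallskip\noindent\emph{Step 1: separating large and small words.}
Let $I_i=1\{M(w_i)>A\}$. If $I_i=0$, put $w_i'=w_i$. If $I_i=1$, let $w_i'$ be a fresh word conditioned on $M\le A$. The $w_i'$ are i.i.d., and they are independent of the sequence $I_iM(w_i)$. Put $y_i'=y_*$ if $b$ divides $i$, and $y_i'=v_{w_i'}y_{i-1}'$ otherwise. Let $X_i'$ be $D(w_i',y_{i-1}')$ minus its conditional expectation given the past.

For $x>A$, define $\theta(x)$ by
\[
(1+\theta(x))\bar r\nu(x)=\frac d{dx}\log\PP(M\le x).
\]
By (H1), $\theta(x)=O(x^{-\alpha\eta})$. Consider Poisson jumps of size greater than $A$ with this intensity. The largest jump in a unit time interval, taken to be $0$ if there is none, has the law of $I_iM(w_i)$. So we can construct these jumps, independently of $(w_i')$, in such a way that their sum over $(i-1,i]$ is
\[
B_i=I_iM(w_i)+Q_i',
\]
where $Q_i'$ is the sum of all but the largest. The total intensity is $O(A^{-\alpha})$. If there are $l$ jumps and $Q_i'>u$, then two of them exceed $u/l$. Hence
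\[
\PP(Q_i'>u)\ll\sum_{l\ge2}\frac{(CA^{-\alpha})^l}{l!}\,l^2\Bigl(\frac{lA}u\Bigr)^{2\alpha}\ll u^{-2\alpha}.
\]
Since $Q_i'$ is either $0$ or greater than $A$, we also get $\E Q_i'^2\ll A^{2-2\alpha}$.

We claim that, outside an event of probability $O(\lambda\eps)$,
\begin{equation}\label{eq-split}
\max_{i\le k}\Bigl|\sum_{l\le i}\bigl(D(w_l,y_{l-1})-X_l'-(B_l-\E B_l)\bigr)\Bigr|\ll t.
\end{equation}
The summands are the conditional centrings of $E_l=D(w_l,y_{l-1})-D(w_l',y_{l-1}')-B_l$. Put $d_l=d(y_l,y_l')$. By~\eqref{eq-D}, $|E_l|\ll R(w_l)d_{l-1}^\eta$ when $I_l=0$. In all cases,
\[
|E_l|\ll\zeta_l:=R(w_l)+I_l\bigl(M(w_l')+R(w_l')\bigr)+Q_l'.
\]
The $\zeta_l$ are i.i.d. We have $\PP(I_lM(w_l')>u)\ll(Au)^{-\alpha}1_{u\le A}$, and so $\PP(\zeta_l>u)\ll\varpi(u)$. By~\eqref{eq-kw}, we may replace $E_l$ by $E_l1_{\zeta_l\le t}$. Indeed, this changes some $E_l$ with probability $O(\lambda\eps)$, and it changes the sum of the conditional means by $O(kt\varpi(t))=O(t)$.

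Let $\Sigma$ be the sum of the conditional variances after this truncation. By (H1) and (H2),
\begin{gather*}
\E[R^2;M\le A]\ll A^{2\beta},\qquad
\E[Q^2;M>A]+\E[I_lM(w_l')^2]\ll A^{2-2\alpha},\\
\E[M^{2\beta}\wedge t^2;M>A]\ll(A^{2\beta-\alpha}+t^{2-\alpha/\beta})\log n.
\end{gather*}
Therefore
\[
\Sigma\ll A^{2\beta}\sum_{l<k}d_l^{2\eta}+n\bigl(A^{2\beta-\alpha}+A^{2-2\alpha}+t^{2-\alpha/\beta}\bigr)\log n.
\]
Now $d_l\le\frac12d_{l-1}$ unless $I_l=1$ or $b$ divides $l$. So $\sum d_l^{2\eta}\ll1+k/b+\sum I_l$, which is $O(nA^{-\alpha})$ in every $L^p$. By Lemma~\ref{lem-exp}, for each $p$ and for small $\delta$ not depending on $p$,
\[
\|\Sigma/t^2\|_{p/2}\ll n^{10\delta}\log n\cdot n\bigl(T^{2\beta-\alpha-2}+\varpi(T)\bigr)\ll n^{-\delta}.
\]
For $p>8$ we have $\E[\zeta_l^p;\zeta_l\le t]\ll t^p\varpi(t)$. By (P3) and Markov's inequality, \eqref{eq-split} fails with probability $O(n^{-\delta p/2}+k\varpi(t))$. Taking $p$ large proves the claim.

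\smallskip\noindent\emph{Step 2: replacing the small words.}
By~\eqref{eq-D}, \eqref{eq-RM} and (H1), uniformly in $y$,
\[
\E[D(w,y)^2;M\le A]=\E[M^2;M\le A]+O(\Delta(A))=\bar r\int_0^Ax^2\nu(x)\,dx+O(\Delta(A)).
\]
Here we used $1+\beta\le2-\alpha\eta$. Conditioning on $M\le A$ and centring change this by $O(1)$. So the right-hand side also describes the conditional variance of $X_i'$.

The sums of the $X_i'$ over consecutive blocks of length $b$ are i.i.d.\ and centred. Their variance is
\[
b(1+\theta_0)\bar r\int_0^Ax^2\nu(x)\,dx,\qquad\text{where }\theta_0=O(A^{\alpha-2}\Delta(A))=o(1).
\]
Put $\theta=\theta_0$ on $(0,A]$, and let $L^0$ be a L\'evy process with density $(1+\theta_0)\bar r\nu1_{(0,A]}$. Its increments over the blocks have the same variance.

By (H2), $\E|X_i'|^p\ll A^p$. By (P3), the largest partial sum within a block has $p$th moment $O(bA^p)$. The same is true for $L^0$. Apply (P2) to both sequences of block sums. This couples $(w_i')$ and $L^0$ so that
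\[
\PP\Bigl(\max_{i\le k}\Bigl|\sum_{l\le i}X_l'-L^0(i)\Bigr|>t\Bigr)\ll n(A/t)^p\le n^{1-\delta p}\ll\lambda\eps
\]
for large $p$. We construct $L^0$ from $(w_i')$ and fresh randomness, so it is independent of the large jumps. Adding the centred large jumps to $L^0$ gives a L\'evy process $L'$ with density $(1+\theta)\bar r\nu$. By~\eqref{eq-split}, it remains to compare $L'$ with $L$.

\smallskip\noindent\emph{Step 3: removing $\theta$.}
Put $k'=\lambda^8n$ and $a=k'^\gamma$. For small $\delta$ we have $k'\ge k$ and $a\ge A$. By~\eqref{eq-omega} and $\gamma>\frac12$,
\[
\omega(k')\ll\lambda^{-2}\eps,\qquad a\,\omega(k')\ll\lambda^2T.
\]
First replace $\theta$ by $0$ on $(a,\infty)$. The jumps up to time $k$ can be kept unchanged outside an event of probability
\[
O(ka^{-\alpha-\alpha\eta})=O\bigl((k/k')\omega(k')\bigr)=O(\lambda\eps).
\]
The compensator changes by $O(ka^{1-\alpha-\alpha\eta})=O(a\,\omega(k'))=O(t)$.

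Next, rescale time by $k'$ and space by $a$. This preserves the density $\bar r\nu$. The function $\theta(ax)$, $x\le1$, has a nonincreasing majorant for which
\[
V\ll a^{\alpha-2}\Bigl(|\theta_0|A^{2-\alpha}+A^{2-\alpha-\alpha\eta}+\int_A^ax^{1-\alpha-\alpha\eta}\,dx\Bigr)\ll a^{\alpha-2}\Delta(a)=\omega(k').
\]
Apply Theorem~\ref{thm-pert} at the times $i/k'$, $i\le k$, with $K=1/\lambda$. In the original units the error is $O(Ka\,\omega(k'))=O(\lambda T)$, outside an event of probability $O(\lambda^3\omega(k'))=O(\lambda\eps)$.
\end{proof}

\subsection{Control of excursions and of the clock}

The first lemma is a variant of~\cite[Lemma~3.5]{MZ}.

\begin{lemma}\label{lem-M1}
Let $g,g'\in\mathcal D[0,1]$, and let $0=s_0\le\dots\le s_N=1$ and $0=s_0'\le\dots\le s_N'=1$. Suppose that for every $i$ the following are at most $u$: the numbers $|s_i-s_i'|$, $s_i-s_{i-1}$ and $|g(s_i)-g'(s_i')|$, the fall of $g$ on $[s_{i-1},s_i]$, and the fall of $g'$ on $[s_{i-1}',s_i']$. Then $d_{\cM_1}(g,g')\le7u$.
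\end{lemma}

\begin{proof}
It suffices to parametrize corresponding pieces of the completed graphs. Their time components always differ by at most $2u$. Let $G:[0,1]\to\R$ be the space component of a parametrization of a piece of $g$. The function $\hat G(s)=\max_{[0,s]}G+us$ is continuous, strictly increasing, and within $2u$ of $G$. Reparametrize so that $\hat G$ is affine, and do the same for $g'$. The two affine functions differ by at most $3u$ at the endpoints, and hence everywhere.
\end{proof}

\begin{lemma}\label{lem-speed}
Let $p\in(\alpha,2)$, $a\in[\frac12,\frac32]$, $0<s\le n$ and $x>0$. Two L\'evy processes $L,\tilde L$ with density $\nu$ can be coupled so that
\[
\PP\Bigl(\sup_{t\le s}|L(at)-\tilde L(t)|>x\Bigr)\ll|a-1|\,s/n+|a-1|^p\,s\,n^{\gamma p-1}x^{-p}.
\]
\end{lemma}

\begin{proof}
Let $b=n^\gamma$, and let $U$ be the part of $\tilde L$ with density $\nu1_{(0,b]}$. Then $a^\gamma U$ has density $a\nu1_{(0,a^\gamma b]}$, and we use it as the corresponding part of $L(a\,\cdot)$.

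The remaining densities $a\nu1_{(a^\gamma b,\infty)}$ and $\nu1_{(b,\infty)}$ differ by $O(|a-1|/n)$ in $L^1$. Their first moments differ by $O(|a-1|b/n)$. So outside an event of probability $O(|a-1|s/n)$ the large jumps agree, and the error is $O(|a-1|(\sup_{[0,s]}|U|+sb/n))$. As $p<2$, the Burkholder-Davis-Gundy inequality gives $\E\sup_{[0,s]}|U|^p\ll s\int_0^bx^p\nu(x)\,dx\ll sb^p/n$. Also $(sb/n)^p\le sb^p/n$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $p\in(\alpha,2)$, and take $\delta$ as in Proposition~\ref{prop-ind} with $p+\delta p<2$. Put $n_j=2^{-j}n$ and $t_j=n-n_j$. Let $j_*$ be the largest $j$ with $n_j\ge4T$. We construct the words $w_1,w_2,\dots$ and a L\'evy process $\cL$ with density $\nu$ in stages. Stage $j$ produces the increments of $\cL$ on $[t_{j-1},t_j]$, an interval of length $n_j$.

\smallskip\noindent\emph{The clock.}
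Put $\sigma_0=\tau_0$, $\Lambda_0=\tau_0+\bar r$ and $\Omega_0=\{\tau_0\le T\}$. Let $1\le j\le j_*$. On $\Omega_{j-1}$, stage $j$ uses the next
\[
k_j=\lfloor(t_j-\sigma_{j-1})/\bar r\rfloor
\]
words. Let $\sigma_j$ be the time $\tau_i$ at which the last of these ends. Let $\Lambda_j$ be $2\bar r$ plus the largest modulus of a partial sum of $r(w)-\bar r$ within the stage. Put
\[
\Omega_j=\Omega_{j-1}\cap\bigl\{\Lambda_j\le\min(n_j/4,\eps n)\bigr\}.
\]
We have $|\sigma_j-t_j|+\bar r\le\Lambda_j$, including for $j=0$. Hence, on $\Omega_{j-1}$,
\begin{equation}\label{eq-kj}
|k_j\bar r-n_j|\le\Lambda_{j-1}\le\min(n_j/2,\eps n).
\end{equation}
By (P4), $\PP(\Lambda_j>u,\,\Omega_{j-1})\ll n_ju^{-\alpha}$ for $j\ge1$. Also $\PP(\Lambda_0>u,\,\Omega_0)\ll nu^{-\alpha}$, since $T\le n^\gamma$. Using~\eqref{eq-delay} and Lemma~\ref{lem-exp}, we obtain
\begin{gather}
\PP(\Omega_{j_*}^c)\ll T^{1-\alpha}+\sum_{j\le j_*}\bigl(n_j^{1-\alpha}+n_j(\eps n)^{-\alpha}\bigr)\ll\eps,\label{eq-ontime}\\
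\E[\Lambda_j/n;\Omega_j]\ll2^{-j\gamma}\eps,\qquad\E[(\Lambda_j/\eps n)^p;\Omega_j]\ll2^{-j}\eps.\label{eq-lag}
\end{gather}

\smallskip\noindent\emph{The coupling.}
On $\Omega_{j-1}$, couple the words of stage $j$ with a process $L_j$ by Proposition~\ref{prop-ind} with $k=k_j$. The error is $O(2^{-j\delta}T)$, outside an event of conditional probability $O(2^{-j\delta}\eps)$.

The process $L_j(\cdot/\bar r)$ has density $\nu$. Apply Lemma~\ref{lem-speed} with $a=k_j\bar r/n_j$, $s=n_j$ and $x=2^{-j\delta}T$. This gives a process $\cL_j$ with density $\nu$ such that
\[
\sup_{t\le n_j}|L_j(tk_j/n_j)-\cL_j(t)|\le2^{-j\delta}T.
\]
By~\eqref{eq-kj}, the exceptional event has conditional probability at most a constant times
\[
\Lambda_{j-1}/n+(\Lambda_{j-1}/\eps n)^p\,2^{j(p-1+\delta p)}.
\]
By~\eqref{eq-lag} and $p+\delta p<2$, the expectations of these quantities on $\Omega_{j-1}$ have sum $O(\eps)$.

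Off $\Omega_{j-1}$, use no words in stage $j$ and choose $\cL_j$ independently. After stage $j_*$, continue both the words and the process independently. Each $k_j$ is determined by the earlier stages, so the words are i.i.d.\ and independent of $(w_0,\tau_0,y_{-1})$. Each $\cL_j$ has the correct law given the earlier stages, so the concatenation $\cL$ is a L\'evy process with density $\nu$.

\smallskip\noindent\emph{Matching the paths.}
We match times for $Z$ with times for $\cL$ as follows. Match $0$ and $\tau_0$ with $0$. Match the end of the $i$th word of stage $j$ with $t_{j-1}+in_j/k_j$. Match $n$ with $n$.

On $\Omega_{j_*}$, the times matched in stage $j$ differ by at most $2\Lambda_{j-1}+\Lambda_j\le3\eps n$, and each word has length $O(\eps n)$. The first and last intervals for $Z$ have length $O(T)$, and $T\le\eps n$. As $\phi$ is bounded, $Z$ oscillates by $O(T)$ on these two intervals. By (P4), $\cL$ oscillates by at most $T$ on $[t_{j_*},n]$, outside an event of probability $O(T^{1-\alpha})$. Summing the errors of the stages and using~\eqref{eq-Z} and~\eqref{eq-ontime}, we find that the values at all matched times differ by $O(T)$, outside an event of probability $O(\eps)$.

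The falls of $Z$ during words are $O(\max_{i\le n}R(w_i))$. This maximum exceeds $T$ with probability $O(n\varpi(T))=O(\eps)$. The corresponding intervals for $\cL$ have length at most $2\bar r$. Now $\cL$ is the sum of a nondecreasing process, a linear drift and a L\'evy martingale with bounded jumps. So its fall on an interval of length $4\bar r$ has all moments. Since $T\ge n^{3/8}$, all the relevant falls of $\cL$ are at most $T$, outside an event of probability $O(\eps)$.

Lemma~\ref{lem-M1} now shows that $n^{-\gamma}Z(n\,\cdot)$ and $n^{-\gamma}\cL(n\,\cdot)$ are at $\cM_1$ distance $O(\eps)$, outside an event of probability $O(\eps)$. Finally, apply the reversal $g\mapsto g(1)-g((1-\cdot)^-)$. On paths that are continuous at $1$, it acts on completed graphs by $(t,x)\mapsto(1-t,g(1)-x)$, so it at most doubles $d_{\cM_1}$. It preserves the law of $n^{-\gamma}\cL(n\,\cdot)$, which is the law of $W$. By~\eqref{eq-Z}, it takes $n^{-\gamma}Z(n\,\cdot)$ to within $n^{-\gamma}|\phi|_\infty$ of $W_n$ evaluated at $z_n$. Since $z_n$ has law $\mu$, the theorem follows.
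\end{proof}

\section{Example: intermittent maps}\label{sec-ex}

We now prove Theorem~\ref{thm-LSV}. Dividing by $\phi(0)$, we may assume that $\phi(0)=1$. By the first inequality of Lemma~\ref{lem-exp}, replacing $\eta$ by $\min\{\eta,\frac14\}$ changes neither $\eps_n$ nor the case distinctions in the theorem. So we assume that $\eta\le\frac14$. Take $c=\frac14h(\frac12)\alpha^{1+\alpha}$ in the definition of $\nu$.

\subsection{The upper bound}

Let $Y=(\frac12,1]$, with the Euclidean metric and normalised Lebesgue measure $m$. Let $g$ be the inverse of the left branch of $f$, and put $x_j=g^j(1)$. The first return map to $Y$ has inverse branches
\[
v_j=\tfrac12(1+g^{j-1}):Y\to Y_j,\qquad j\ge1,
\]
where $Y_j$ is the set with return time $j$. We use the following standard facts~\cite{LSV,Y}. The density $h$ is positive and Lipschitz on $Y$. Uniformly on $Y$, we have $0<v_j'\le\frac12$, $|(\log v_j')'|\le C_0$ and $(g^j)'\ll j^{-1-\alpha}$.

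Iterating $f(x)^{-\gamma}=x^{-\gamma}-\gamma2^\gamma+O(x^\gamma)$ gives $x_j=\frac12(\gamma j)^{-\alpha}(1+O(j^{-1}\log2j))$. Since $Y_j$ has length $\frac12(x_{j-1}-x_j)=2^{\gamma-1}x_j^{1+\gamma}$, it follows that
\begin{equation}\label{eq-Yj}
\mu(Y_j)=\nu(j)\bigl(1+O(j^{-1}\log2j)\bigr).
\end{equation}

\noindent\textbf{The words.} The construction follows~\cite{Z,K}. We include it because we need joint estimates on the letters. Let $\mathcal C$ be the set of probability densities $u$ with respect to $m$ for which $\log u$ has Lipschitz constant at most $4C_0$. Put $\xi=\frac14e^{-4C_0}$. For $u\in\mathcal C$, let
\[
p_j=\int_{Y_j}u\,dm\ll j^{-1-\alpha},\qquad u_j=(u\circ v_j)v_j'/p_j.
\]
Then $\log u_j$ has Lipschitz constant at most $3C_0$, and $u_j\ge4\xi$. Hence $u_j^+=(u_j-\xi)/(1-\xi)$ lies in $\mathcal C$, and
\begin{equation}\label{eq-reg}
um=\sum_jp_j\,(v_j)_*\bigl(\xi m+(1-\xi)u_j^+m\bigr).
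\end{equation}
Start from $u=1$. Draw the letter $j$ with probability $p_j$, replace $u$ by $u_j^+$, and repeat. This produces letters $a_1,a_2,\dots$. Given the earlier letters, each one equals $j$ with probability $O(j^{-1-\alpha})$.

Let $l\ge1$ be an independent geometric variable with parameter $\xi$, and let $U$ be independent and uniform on $(0,1)$. Put
\[
w=(a_1,\dots,a_l;U),\qquad v_w=v_{a_1}\circ\dots\circ v_{a_l},\qquad r(w)=a_1+\dots+a_l.
\]
Iterating~\eqref{eq-reg} gives the first identity in~\eqref{eq-scheme}. The right-hand side of the second identity is then an absolutely continuous invariant probability measure, so it equals $\mu$.

\medskip\noindent\textbf{The hypotheses.} Let $J=\max_{i\le l}a_i$ and $Q=r(w)-J$. Let $\Psi$ be the linear interpolation of $\Psi(j)=\sum_{i=1}^j\phi(x_i)$. We have $\phi(x_j)=1+O(j^{-\alpha\eta})$, and so $\Psi(j)=j(1+O(j^{-\alpha\eta}))$. Choose $j_0$ with $\phi\ge\frac12$ on $[0,x_{j_0}]$ and $\Psi(j_0)\ge1$. Put $M=\Psi(J-U)$ if $J>j_0$, and $M=1$ otherwise. Then $M\approx J$.

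If $J>s$ and $Q>t$, then two different letters exceed $s$ and $t/l$ respectively. If $Q>t$, then two different letters exceed $t/l$. Also $Q\le lJ$. Summing over the positions of the letters and over $l$ gives (H2). The same estimates give $\PP(r>t)\ll t^{-\alpha}$.

Let $N_j$ be the number of letters of $w$ equal to $j$. By~\eqref{eq-scheme}, $\E N_j=\bar r\mu(Y_j)$. The difference $N_j-1_{J=j}$ is nonnegative, and it is at most the number of pairs $i\ne i'$ with $a_i=j$ and $a_{i'}\ge j$. So $\PP(J=j)=\bar r\mu(Y_j)+O(j^{-1-2\alpha})$. By~\eqref{eq-Yj}, for $j>j_0$ the density of $M$ on $(\Psi(j-1),\Psi(j))$ is
\begin{equation}\label{eq-dens}
\frac{\PP(J=j)}{\phi(x_j)}=\frac{\bar r\nu(j)}{\phi(x_j)}\bigl(1+O(j^{-1}\log2j)\bigr).
\end{equation}
This proves (H1).

A letter $j$ contributes $\phi(v_jy)+\sum_{i=1}^{j-1}\phi(g^iy)$ to $\Phi$, for some $y\in Y$. We have $|g^iy-g^iy'|\ll i^{-1-\alpha}|y-y'|$ and $\sum_{i\le j}i^{-(1+\alpha)\eta}\ll j^\beta$. So this contribution is $\Psi(j)+O(j^\beta)$, and it has H\"older constant $O(j^\beta)$. The letters other than the largest contribute $O(Q)$ to both estimates. Finally, each excursion from $Y$ spends a bounded number of steps in $\{\phi<0\}$, so $\Phi^*\ll l\le1+Q$. This proves (H3), and Theorem~\ref{thm-main} gives $\pi(W_n,W)\ll\eps_n$.

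\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm-LSV}(a)]
Let $\kappa_1=\frac{\alpha-1}{\alpha+1}$ and $u=c_1n^{-\kappa_1}$, with $c_1>0$ small. Over a time interval of length $4u$, the completed graph of $W_n$ has height at most $(4un+1)|\phi|_\infty n^{-\gamma}$. So a path at $\cM_1$ distance less than $2u$ from a path of $W_n$ has no jump larger than $Cun^{1-\gamma}$, where $C$ does not depend on $c_1$.

Note that $un^{1-\gamma}\to\infty$. So $W$ has a larger jump with probability
\[
\approx(un^{1-\gamma})^{-\alpha}=c_1^{-\alpha}n^{-\kappa_1}.
\]
For small $c_1$ this probability exceeds $u$. Hence $\pi(W_n,W)\ge u$.
\end{proof}

For parts (b) and (c) we compare characteristic functions at time $1$, as is done for L\'evy processes in~\cite{GKM}. In both cases $\omega(n)\approx\eps_n$, and $n^{\gamma-1}=o(\eps_n)$ since $\kappa\le\kappa_1<1-\gamma$.

We use the notation of Subsection~\ref{sec-dec}. Put $t=n^{-\gamma}$, $N=i(n)\le n$ and $e(u)=e^{\mathrm iu}-1-\mathrm iu$. Let $\Theta$ be the law of $M$ minus the measure $\bar r\nu(x)\,dx$. Define
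\[
g_n^0=\int e(tx)\,\Theta(dx),\qquad g_n^1(y)=\E\bigl[e(tD(w,y))-e(tM)\bigr],
\]
\[
\Gamma_n=\sum_{i=1}^N\bigl(g_n^0+g_n^1(y_{i-1})\bigr).
\]
We have $|e(u)|\ll\min(u^2,|u|)$ and $|e'(u)|\ll\min(|u|,1)$. So (H1), \eqref{eq-D} and~\eqref{eq-RM} give
\begin{align}
|g_n^0|&\ll t^2\Delta(1/t)=\omega(n)/n,\notag\\
|g_n^1|&\ll\E\bigl[tR\min\{1,t(M+R)\}\bigr]\ll t^2\Bigl(1+\int_1^{1/t}x^{\beta-\alpha}\,dx\Bigr)+t^{1+\alpha-\beta}.\label{eq-g1}
\end{align}
As $\beta=1-\alpha\eta-\eta$, the right-hand side of~\eqref{eq-g1} is $O(\omega(n)/n)$. It is $o(\omega(n)/n)$ when $\eta\le2\gamma-1$. In particular, $|\Gamma_n|\ll\eps_n$.

\begin{lemma}\label{lem-low}
In cases (b) and (c), $N/n\to1/\bar r$ in probability. Suppose that there are constants $\zeta_n\in\mathbb C$ with $|\zeta_n|\approx\eps_n$ such that $(\Gamma_n-\zeta_n)/\eps_n\to0$ in probability. Then $\pi(W_n,W)\gg\eps_n$.
\end{lemma}

\begin{proof}
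Let $D_i=D(w_i,y_{i-1})$. Both $\tau_0$ and $\tau_N-n$ satisfy~\eqref{eq-delay}, and $\E\min(1,t\tau_0)\ll n^{\gamma-1}$. Together with (P4) and~\eqref{eq-Z}, this gives
\begin{equation}\label{eq-stop}
\E\Bigl|\frac{N\bar r}n-1\Bigr|+\E\bigl|e^{\mathrm it(D_1+\dots+D_N)}-e^{\mathrm itZ(n)}\bigr|\ll n^{\gamma-1}.
\end{equation}
In particular, the first assertion holds.

Let $\Lambda=\int e(x)\nu(x)\,dx$, so that $\E e^{\mathrm iW(1)}=e^\Lambda$. The conditional expectation of $e^{\mathrm itD_i}$ given the past is
\[
1+\bar r\Lambda/n+g_n^0+g_n^1(y_{i-1})=1+O(1/n).
\]
Dividing $e^{\mathrm it(D_1+\dots+D_i)}$ by the product of these factors gives a martingale that is uniformly bounded for $i\le n$. Optional stopping at $N$ yields
\[
1=\E\exp\bigl\{\mathrm it(D_1+\dots+D_N)-\Lambda N\bar r/n-\Gamma_n\bigr\}+O(1/n).
\]
Now $tZ(n)$ has the law of $W_n(1)$. By~\eqref{eq-stop} and bounded convergence,
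\[
e^\Lambda=(1-\zeta_n)\,\E e^{\mathrm iW_n(1)}+o(\eps_n).
\]
Hence $|\E e^{\mathrm iW_n(1)}-e^\Lambda|\gg\eps_n$. The functional $g\mapsto e^{\mathrm ig(1)}$ is bounded and Lipschitz for $d_{\cM_1}$, so this difference is $O(\pi(W_n,W))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LSV}(b)]
Here $\eta\le2\gamma-1$, so $\Delta(1/t)\to\infty$. For some $b>0$,
\[
\phi(x_j)=1+(b+o(1))j^{-\alpha\eta},\qquad\Psi(j)=j\Bigl(1+\frac{b+o(1)}{1-\alpha\eta}j^{-\alpha\eta}\Bigr).
\]
By~\eqref{eq-dens}, as $x\to\infty$ the measure $\Theta$ has density $(b'+o(1))x^{-\alpha\eta}\bar r\nu(x)$, where
\[
b'=b\Bigl(\frac{1+\alpha}{1-\alpha\eta}-1\Bigr)>0.
\]
Therefore
\[
-\operatorname{Re}g_n^0=\int(1-\cos tx)\,\Theta(dx)\approx t^2\Delta(1/t)\approx\eps_n/n.
\]
By~\eqref{eq-g1}, $g_n^1=o(\eps_n/n)$ uniformly. So Lemma~\ref{lem-low} applies with $\zeta_n=ng_n^0/\bar r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LSV}(c)]
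Here $\eta>2\gamma-1$, so $\int x^2\,d|\Theta|$ and $\E[R(M+R)]$ are finite. By dominated convergence, uniformly in $y$,
\[
g_n^0+g_n^1(y)=-\tfrac12t^2\bigl(G(y)+o(1)\bigr),\qquad G(y)=\int x^2\,\Theta(dx)+\E[D(w,y)^2-M^2].
\]
The function $G$ is bounded. By contraction, the stationary chain $(y_i)$ with marginal $m$ is a factor of an i.i.d.\ sequence, and so it is ergodic. The law of $y_0$ is absolutely continuous with respect to $m$. By the ergodic theorem,
\[
n^{2\gamma-1}\Gamma_n\to-\frac{\sigma(\phi)}{2\bar r}\quad\text{in probability},\qquad\text{where }\sigma(\phi)=\int G\,dm.
\]
So Lemma~\ref{lem-low} applies whenever $\sigma(\phi)\ne0$.

Replacing $\phi$ by $\phi+s\psi$ does not change $M$, because $\psi$ vanishes on $[0,\frac12]$. It changes $D$ to $D+sD_\psi$, where $D_\psi$ is the martingale part of $\psi$ and $|D_\psi|\ll1+Q$. Hence $\sigma(\phi+s\psi)$ is a quadratic polynomial in $s$ with leading coefficient $\int\E D_\psi(w,y)^2\,dm(y)$.

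The word consisting of the single letter $1$ has positive probability, and $v_1(1)=1$. For this word $D_\psi(w,1)=\psi(1)\ne0$, and $D_\psi(w,\cdot)$ is continuous. So the leading coefficient is positive, and the polynomial has at most two zeros.
\end{proof}

\end{document}
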